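\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lie}{\mathfrak{L}}

\begin{document}

\title[Homflypt skein modules of torus bundles]{Bases for the Homflypt skein modules of Anosov and unipotent torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Homflypt skein module, torus bundle, $3$-torus, closed braids, double affine Hecke algebra}

\setcounter{section}{-1}

\begin{abstract}
We compute the framed Homflypt skein module, over $\Q(q)[a^{\pm1}]$, of every torus bundle with Anosov monodromy and of every circle bundle over the torus, including the $3$-torus. In each case the module is free, and we give a basis. For Anosov monodromy it is the symmetric algebra on those nontrivial conjugacy classes of the fundamental group which have non-negative degree over the circle. For the $3$-torus the basis is indexed by the partitions with no part equal to $1$, and $SL_3(\Z)$ acts trivially. Spanning is proved by filtering links by their intersections with a fibre and solving the relations that the fibre imposes. Linear independence is proved by comparison with the $GL_N$ skein modules for all $N$ at once.
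\end{abstract}

\maketitle

\section{Introduction}

Put $\K=\Q(q)$, $R=\K[a^{\pm1}]$, $\{k\}=q^k-q^{-k}$ and $z=\{1\}$. The framed \emph{Homflypt skein module} $\Sk(M)$ of an oriented $3$-manifold $M$ is the $R$-module spanned by the isotopy classes of framed oriented links in $M$, the empty link included, subject to
\[
L_+-L_-=zL_0,\qquad L^{\rm curl}=aL,\qquad L\sqcup O=\frac{a-a^{-1}}{z}\,L .
\]
Here $L_+,L_-,L_0$ form a Conway triple, $L^{\rm curl}$ is $L$ with a positive curl, and $O$ is a trivial circle. The module is also often defined with unframed links, as in \cite{DL}. On links that are null-homologous over $\Q$ the two versions agree: one rescales a framed link by $a$ raised to the integer part of its self-linking number.

Let $\widehat\pi^0$ be the set of nontrivial conjugacy classes of $\pi_1(M)$. The model for all computations is the following.

\begin{thm}[Turaev \cite{Tu}, Hoste--Kidwell \cite{HK}, Przytycki \cite{P}]\label{old}
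If $M$ is a solid torus, or more generally a thickened oriented surface, then $\Sk(M)$ is free and isomorphic to the symmetric algebra $SR\widehat\pi^0$.
\end{thm}

Diamantis and Lambropoulou \cite{DL} studied a second basis for the solid torus, as the first step of a programme for computing $\Sk(M)$ for closed manifolds by means of braids. Closed manifolds for which the module has been computed include $\mathbb{R}P^3$ \cite{Mr}, the lens spaces $L(p,1)$ \cite{GM}, and, after localization, $S^1\times S^2$ \cite{GZ}; see also \cite{D}. Kalfagianni and Lin \cite{KL} constructed power series invariants in a large class of rational homology spheres.

An incompressible torus changes the problem. A curve on it can be carried once around the torus, crossing other components on its way, and this produces a relation. Kaiser \cite{Ka} describes such relations over a power series ring in terms of string topology, but they have to be solved before one knows the module. For torus bundles the corresponding problem has been solved for the Kauffman bracket \cite{Ca,Gi,Ki} and for $GL_N$ \cite{GJV,BJVV}, where the modules are finite dimensional. We know of no closed manifold containing an incompressible torus whose Homflypt skein module has been computed.

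In this paper we compute it for infinitely many such manifolds, in three of Thurston's geometries. Let $T=\mathbb{R}^2/\Z^2$, let $\phi\in SL_2(\Z)$, and put
\[
M_\phi=T\times[0,1]\,/\,(p,1)\sim(\phi p,0).
\]
The \emph{degree} of a conjugacy class of $\pi_1(M_\phi)=\Z^2\rtimes\Z$ is its image in $\Z$. A \emph{closed $n$-braid} is a link that is positively transverse to the fibres and meets each of them $n$ times. Its homotopy class is a multiset of conjugacy classes of positive degrees with sum $n$. Let $o$ be the closed $1$-braid through the origin, and $\bar o$ its reverse. We write $E_n(\bar o)$ for $\bar o$ decorated by the $n$-th elementary symmetric function. For $x=kx_0\in\Z^2$, with $x_0$ primitive and $k>0$, we write $P_x$ for a simple curve of class $x_0$ in a fibre, decorated by the $k$-th power sum. Products of the $P_x$ are formed by stacking.

Our main result is as follows.

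\begin{thm}\label{main}
In each of the following cases $\Sk(M_\phi)$ is a free $R$-module.
\begin{itemize}
\item[(i)] Let $|{\rm tr}\,\phi|>2$. Choose a shortest vector in each $\phi$-orbit in $\Z^2\setminus\{0\}$, and order the chosen vectors. Choose a closed braid, disjoint from $o$, in each homotopy class. A basis is formed by the elements
\begin{equation}\label{sol}
P_{x_1}\cdots P_{x_r}\ \cup\ \beta\ \cup\ E_n(\bar o),\qquad r,n\ge0,
\end{equation}
where $x_1\le\dots\le x_r$ are chosen vectors and $\beta$ is a chosen closed $n$-braid. Thus
\[
\Sk(M_\phi)\cong SR\widehat\pi^0_{\ge0},
\]
where $\widehat\pi^0_{\ge0}$ is the set of nontrivial conjugacy classes of non-negative degree.
\item[(ii)] Let $\phi(l,m)=(l+em,m)$ with $e>0$. A basis is formed by the elements
\begin{equation}\label{nil}
P_{(l_1,0)}\cdots P_{(l_p,0)}\cdot P_{(s_1,m_1)}\cdots P_{(s_r,m_r)}\cdot P_{(0,-m_1)}\cdots P_{(0,-m_r)},\qquad p,r\ge0,
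\end{equation}
one for each multiset of nonzero integers $l_i$ and each multiset of pairs $(s_i,m_i)$ with $m_i>0$ and $0\le s_i<em_i$.
\item[(iii)] Let $\phi=1$, so that $M_\phi=T^3$. A basis is formed by the elements
\begin{equation}\label{flat}
\prod_i P_{(1,0)}^{\lambda_i-1}\,P_{(1-\lambda_i,0)},
\end{equation}
one for each partition $\lambda$, possibly empty, all of whose parts are at least $2$.
\end{itemize}
\end{thm}

Cases (ii) and (iii), together with mirror images, cover all oriented circle bundles over the torus. The proof also shows that in all three cases $\Sk(M_\phi)$ embeds in the product of the $GL_N$ skein modules of $M_\phi$.

The proof has three steps.

\smallbreak
$\bullet$ We filter links by the number of points in which they meet a fibre. Each graded piece is governed by an algebra generated by upward braids, downward braids and the $P_x$.

\smallbreak
$\bullet$ If $\phi$ is unipotent, conjugation by a certain braid is the exponential of a surjective derivation, and all the higher graded pieces vanish. If $\phi$ is Anosov they survive, but the downward strands can be gathered into one antisymmetrized cable.

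\smallbreak
$\bullet$ We evaluate the resulting spanning sets in the $GL_N$ skein modules, and separate them by their leading terms as $N$ varies.

\smallbreak
We rely on the description of the skein algebra of the torus by Morton and Samuelson \cite{MS} and on a theorem of Oblomkov \cite{Ob}. Carrying a power sum around a torus with marked points is a device of \cite{MS2}. The $GL_N$ results that we need, and the idea of trading the empty link for $N$ strands and a determinant line, come from Gunningham, Jordan and Vazirani \cite{GJV}; see also \cite{BJVV}.

Section~1 contains the algebraic setting, and Section~2 the two filtrations that we use. In Section~3 we reduce links to the proposed bases. Section~4 passes to the $GL_N$ skein modules, and Section~5 completes the proof of Theorem~\ref{main}.

\section{The algebraic setting}

For an algebra $B$ with an automorphism $\psi$ we put
\[
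B_\psi=B\,/\,{\rm span}\{\alpha\beta-\beta\psi(\alpha)\},
\]
and we write $\sim$ for equality in $B_\psi$. A \emph{$\psi$-trace} is a linear functional on $B_\psi$. In a product $\alpha\beta$ of tangles, $\alpha$ lies above $\beta$.

\subsection{The skein algebra of the torus}

The closed braids in the solid torus span a graded polynomial algebra on the power sums $P_1,P_2,\dots$, and $P_k$ is a $\K$-combination of closed $k$-braids. We use Morton's \emph{crossing formula} \cite{Mo}, see also \cite{MS}: if a strand crosses a curve decorated by $P_k$, then
\begin{equation}\label{cross}
(\text{positive crossing})-(\text{negative crossing})=\{k\}\cdot(\text{spiral}).
\end{equation}
In the last term the curve has disappeared, and the strand spirals $k$ times along it.

\begin{thm}[Morton--Samuelson \cite{MS}]
The skein algebra of $T$ is $R\otimes U$. Here $U$ is the enveloping algebra over $\K$ of the Lie algebra $\Lie$ with basis $P_x$, $x\in\Z^2\setminus\{0\}$, and bracket
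\[
[P_x,P_y]=\{\det(x,y)\}\,P_{x+y}.
\]
\end{thm}

We write $U_{\le r}$ for the span of the products of at most $r$ generators.

\subsection{Braids in the thickened torus}

We isotope $\phi$ near the origin so that it is the identity on a small disc $\Delta$. Marked points are taken in $\Delta$, no two of them on a common closed geodesic. Braids are framed by a constant horizontal vector field.

Let $\HH_n$ be the group algebra over $\K$ of the $n$-strand braid group of $T$, modulo the Hecke relation $\sigma_i-\sigma_i^{-1}=z$. It is the double affine Hecke algebra of $GL_n$ with shift parameter $1$. The braids over $\Delta$ span the finite Hecke algebra. Its antisymmetrizing idempotent $\epsilon$ is fixed by $\phi$, and the closure of $\epsilon$ is the decoration $E_n$.

\begin{thm}[Oblomkov \cite{Ob}]\label{obl}
Let $q\in\mathbb{C}^*$ not be a root of unity. The corresponding complex algebra is finite over its centre, and each of its irreducible representations restricts to the regular representation of the finite Hecke algebra.
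\end{thm}

In particular $\epsilon$ is nonzero in every irreducible representation. Taking $q$ transcendental, we get
\begin{equation}\label{full}
\HH_n\,\epsilon\,\HH_n=\HH_n .
\end{equation}

For $x\in\Z^2$ let $t_i^x$ be the braid in which the $i$-th point travels along the straight segment with vector $x$, while the other points rest. For fixed $x$ these braids commute; they are the analogues of the looping elements $t_i$ of \cite{DL}. We put $p_x=\sum_i t_i^x$.

The \emph{length} of a braid is the total length of its projection to $T$. Let $\OO\subset\K$ be the local ring of $\Q[q]$ at $q=1$. Note that $z\in(q-1)\OO$ and that $\epsilon$ is defined over $\OO$.

\begin{lemma}\label{fg}
The braids of length less than $\ell$ span a finitely generated $\OO$-submodule $\HH_n(\ell)$ of $\HH_n$. Two such braids, whose strands are homotopic relative to their ends, are congruent modulo $(q-1)\HH_n(\ell)$.
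\end{lemma}

\begin{proof}
Fix $n+1$ horizontal and $n+1$ vertical circles in $T$. A sufficiently short braid misses a circle of each family, and so lies over one of finitely many open squares. A braid of length less than $\ell$ is a product of a bounded number of such braids. Two squares intersect in at most four rectangles. Hence each intermediate configuration can be moved, within such an intersection, to one of finitely many configurations. The braids over a square with given ends span a finitely generated module, by the Hecke relation. This proves the first claim.

For the second, lift the two braids to the plane and interpolate linearly. Length is convex, so it stays below $\ell$. After a small perturbation there are finitely many collisions. Each contributes $\pm z$ times a braid of length less than $\ell$.
\end{proof}

\begin{lemma}\label{closed}
Let $\beta\mapsto[\beta]$ map the closed $n$-braids in $M_\phi\setminus o$ to a $\K$-vector space. Suppose that it is invariant under braid isotopy, satisfies the Hecke relation, and is multiplied by $q^{\pm j}$, for a fixed $j$, when a strand crosses $o$. Let $\mathcal L$ be the $\OO$-span of its values. Then homotopic closed braids are congruent modulo $(q-1)\mathcal L$. If $|{\rm tr}\,\phi|>2$, then $\mathcal L$ is spanned by any set of representatives of the homotopy classes.
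\end{lemma}

\begin{proof}
We use the linear monodromy and measure length in $T\times[0,1]$. Let $\mathcal L(\ell)$ be the span of the closed braids of length less than $\ell$. It is finitely generated, by the proof of Lemma~\ref{fg}. Homotopic components have lifts to $\mathbb{R}^2\times\mathbb{R}$ that are invariant under the same affine deck transformation. So they can be interpolated linearly, and homotopic closed braids of length less than $\ell$ are congruent modulo $(q-1)\mathcal L(\ell)$.

If $|{\rm tr}\,\phi|>2$, the conjugacy classes of degree $k>0$ are the $\phi$-orbits in the finite group $\Z^2/(1-\phi^k)\Z^2$. Hence there are finitely many homotopy classes. If $\ell$ exceeds the lengths of their representatives, these span $\mathcal L(\ell)$ by Nakayama's lemma.
\end{proof}

The next argument is modelled on one of Schiffmann and Vasserot \cite{SV}.

\begin{lemma}\label{sph}
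The algebra $\epsilon\HH_n\epsilon$ is spanned by the elements $\epsilon\,p_{x_1}\cdots p_{x_r}\epsilon$.
\end{lemma}

\begin{proof}
The numbers $|v_1|+\dots+|v_n|$, with $v_i\in\Z^2$, form a discrete set. Choose a large $\ell$ outside it. Shrink the configuration of marked points until its diameter is much smaller than the distance from $\ell$ to this set. Any given braid has length less than $\ell$ for some such choice.

Every braid of length less than $\ell$ is now homotopic to $w\,t_1^{v_1}\cdots t_n^{v_n}$, where $w$ is a very short braid over $\Delta$ and $\sum|v_i|<\ell$. Put $\Lambda=\epsilon\HH_n(\ell)\epsilon$. By Lemma~\ref{fg}, $\Lambda/(q-1)\Lambda$ is spanned by the elements $\epsilon\,t_1^{v_1}\cdots t_n^{v_n}\epsilon$ with $\sum|v_i|<\ell$, and these depend only on the multiset of the $v_i$.

The monomial symmetric function with vector exponents $v_1,\dots,v_n$ is a rational combination of products of power sums $p_{x_1}\cdots p_{x_r}$, where the $x_j$ are the sums over the parts of a set partition of the $v_i$. Thus $\sum|x_j|<\ell$. So the stated elements with $\sum|x_j|<\ell$ span $\Lambda/(q-1)\Lambda$, and by Nakayama's lemma they span $\Lambda$.
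\end{proof}

\subsection{The quantum torus}

Let $A$ be the $\K$-algebra with basis $W_x$, $x\in\Z^2$, and product $W_xW_y=q^{\det(x,y)}W_{x+y}$. Let $A_N$ be the algebra of symmetric tensors in $A^{\otimes N}$. There is an $SL_2(\Z)$-equivariant homomorphism
\[
\rho_N\colon U\to A_N,\qquad P_x\mapsto\sum_{i=1}^N W_x^{(i)} .
\]
For $r\le N$, the element $\rho_N(P_{x_1}\cdots P_{x_r})$ is a nonzero multiple of the symmetrization of $W_{x_1}\otimes\dots\otimes W_{x_r}\otimes1\otimes\dots\otimes1$, plus terms with fewer factors different from $1$. Hence
\begin{equation}\label{bij}
\rho_N\colon U_{\le N}\to A_N\quad\text{is bijective.}
\end{equation}

Let ${\rm par}(N)$ be the number of partitions of $N$. If $|{\rm tr}\,\phi|>2$, let $D_N$ be the number of homotopy classes of closed $N$-braids in $M_\phi$. The following computation is known; compare \cite{AFLS,GJV,BJVV}.

\begin{lemma}\label{dim}
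The algebra $A_N$ is simple. The dimension of $(A_N)_\phi$ is ${\rm par}(N)$ if $\phi=1$, and $D_N$ if $|{\rm tr}\,\phi|>2$.
\end{lemma}

\begin{proof}
The algebra $A^{\otimes N}$ is simple, and $S_N$ acts on it by outer automorphisms. So $A^{\otimes N}\rtimes S_N$ is simple and Morita equivalent to $A_N$ \cite{Mon}, through an idempotent fixed by $\phi$.

The space $(A^{\otimes N}\rtimes S_N)_\phi$ splits according to cycle types. A $k$-cycle contributes $A_{\phi^k}$, through the map
\begin{equation}\label{cyc}
\alpha_1\otimes\dots\otimes\alpha_k\ \mapsto\ \alpha_1\,\phi(\alpha_2)\cdots\phi^{k-1}(\alpha_k),
\end{equation}
and rotation of the cycle acts on $A_{\phi^k}$ as $\phi^{\pm1}$. Taking coinvariants under the centralizers, we find that $\bigoplus_N(A_N)_\phi$ is the symmetric algebra on $\bigoplus_{k\ge1}A_{\phi^k}/\langle\phi\rangle$, where the $k$-th summand has degree $k$.

For $\phi=1$ each summand is one-dimensional, because $W_x$ is a commutator when $x\ne0$. For $|{\rm tr}\,\phi|>2$ put $Q(v)=\det((\phi^k-1)^{-1}v,v)$, and adjoin roots of $q$. The relations of $A_{\phi^k}$ say exactly that $q^{-Q(v)}W_v$ depends only on the class of $v$ in $\Z^2/(1-\phi^k)\Z^2$. Since $Q$ is $\phi$-invariant, $\phi$ permutes this basis. Its orbits are the conjugacy classes of degree $k$.
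\end{proof}

\section{Two filtrations}

\subsection{Intersections with a fibre}

Let $F_r\subset\Sk(M_\phi)$ be the span of the links that meet the fibre $T\times\{0\}$ transversely in at most $r$ points. Mark $n$ upward and $n'$ downward points in $\Delta$. Let $\A=\A_{n,n'}$ be the skein algebra of tangles in $T\times[0,1]$ with these ends, modulo the ideal spanned by the tangles that meet some level torus in fewer than $n+n'$ points. Closing up tangles gives a surjection
\begin{equation}\label{gr}
\bigoplus_{n+n'=r}(\A_{n,n'})_\phi\ \longrightarrow\ F_r/F_{r-1}.
\end{equation}

Let $H\subset\A$ be the span of the braids. Let $H^+$ and $H^-$ be the spans of the braids in which only the upward, respectively only the downward, points move. They are images of $R\otimes\HH_n$ and $R\otimes\HH_{n'}$, where a braid is always read along its orientation. We write $p_x^\pm\in H^\pm$ for the images of $p_x$. We regard $P_x$ as an element of $\A$ by placing it on a closed geodesic that misses the marked points.

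\begin{lemma}\label{basic}
The following hold in $\A$.
\begin{itemize}
\item[(i)] $H^+$ and $H^-$ commute, and $H=H^+H^-$.
\item[(ii)] $[P_x,H]\subset H$. Moving the geodesic changes $P_x$ by an element of $H$.
\item[(iii)] $p_x^+=p_x^-$ for all $x\ne0$.
\item[(iv)] If $n\ne n'$, then $\A=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Smoothing a crossing of an upward and a downward strand gives zero in $\A$. This proves (i).

Move $P_x$ vertically through a braid, or horizontally. Each time it passes a strand, (\ref{cross}) contributes a tangle in which that strand spirals along the geodesic. This tangle is a braid, which proves (ii).

Now carry $P_x$ once around $T$, at a level where all strands are vertical. It passes each strand once and returns to its position. Upward and downward strands contribute with opposite signs, so $\{k\}(p_x^+-p_x^-)=0$, where $x=kx_0$. This is (iii).

Let $Y_i$ and $Y'_j$ be the elements $t^{(0,1)}$ of the upward and the downward strands. They are invertible and commute. By (iii) the two families have the same power sums, so $\prod_i(1-sY_i)=\prod_j(1-sY'_j)$ in $\A[s]$. If $n\ne n'$, comparing the top coefficients shows that a unit is zero.
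\end{proof}

\subsection{The length of the closed components}

The bracket relation of $\Lie$ need not hold in $\A$, because of the marked points. The following substitute suffices. Let $G_\ell\subset\A$ be the span of the elements $hP_{x_1}\cdots P_{x_r}$ with $h\in H$ and $\sum|x_i|<\ell$. By Lemma~\ref{basic}(ii), it is an $H$-bimodule and does not depend on the positions of the geodesics. The straightening argument below follows Hass and Scott \cite{HS}.

\begin{lemma}\label{length}
\begin{itemize}
\item[(i)] A link diagram in $T$ of length less than $\ell$, which misses the marked points, lies in $G_\ell$. Moreover $\A=\bigcup_\ell G_\ell$.
\item[(ii)] $[P_x,P_y]\in G_{|x|+|y|}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a tangle diagram on $T$, with the upper ends slightly displaced. By crossing changes we can put its components in separate layers, and make each arc that joins top to bottom monotone. If some arc returns to the side where it starts, we put it in the layer next to that side, and the tangle is zero in $\A$. Otherwise the tangle becomes $hD$, where $h$ is a braid and $D$ is a link diagram. The smoothings have fewer crossings. So the elements $hD$ span $\A$, and in (i) it suffices to prove the first claim.

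We allow the marked points to be in any position, joined to the standard one by a braid. We use lexicographic induction on the pair (number of crossings, number of components) of the diagram $D$. By the induction hypothesis, each of the following moves writes $D$ as a multiple of the new diagram, modulo $G_\ell$.

(a) Changing a crossing.

(b) Moving a marked point across $D$. The error term is a tangle in which one component of $D$ is spliced into a vertical strand. The procedure above expands it into terms $hD'$, where $D'$ is obtained from $D$ by smoothing some crossings and deleting a loop.

(c) Replacing the part of $D$ in a small round disc by chords with the same ends. By (b) we may assume that the disc contains no marked point. By (a) we may assume that the tangle in it is layered and descending. It is then isotopic to the chords, together with curls and split circles. The chords have no greater length and no more crossings.

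Apply moves (c) in all possible ways, with small perturbations that keep the diagram generic and shorter than $\ell$. If the pair ever decreases, we are done. Otherwise choose resulting diagrams $D_j$ whose lengths tend to the infimum. By the Arzel\`a--Ascoli theorem we may assume that their components converge uniformly. No limit is constant, since (c) would then delete a component. Each limit is a closed geodesic. Otherwise it would contain a small arc that is longer than its chord, and (c) would shorten the $D_j$ by a fixed amount.

So for large $j$ each component of $D_j$ lies in a thin annulus around a closed geodesic, and the homology classes $x_i$ of the components satisfy $\sum|x_i|<\ell$. By (b) we clear the annuli of marked points. By (a) we put the components in separate layers, and make each of them descending from a point nearest to one side of its annulus. A component of class $kx_0$ is then a closed $k$-braid in its thickened annulus. It is therefore a polynomial of weighted degree $k$ in $P_{x_0},\dots,P_{kx_0}$. This proves (i).

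For (ii) we may assume that $x$ and $y$ are not parallel. Near an intersection point of the two geodesics, $k$ strands of $P_x$ cross $k'$ strands of $P_y$. Changing these $kk'$ crossings produces error terms with fewer than $kk'$ crossings in a fixed disc around the point. As in (c), the errors are combinations of diagrams that consist, in this disc, of chords with fewer than $kk'$ crossings. In each of them some chord turns from one geodesic to the other. If the cables are thin enough, these diagrams are shorter than $|x|+|y|$. Now apply (i).
\end{proof}

\section{From links to the proposed bases}

\subsection{Eliminating the vertical strands}

Suppose that $n>0$. Let $t\in H^+$ be the braid in which all the upward points are translated together by $(1,0)$. It comes from a loop of translations of $T$, so it is central in the braid group of $T$, and hence in $H$. Let $\theta$ be the automorphism $\alpha\mapsto t\alpha t^{-1}$ of $\A$.

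\begin{lemma}\label{unip}
The operator $\theta-1$ is locally nilpotent and surjective on $\A$.
\end{lemma}

\begin{proof}
The automorphism $\theta$ fixes $H$, and $\theta(P_x)-P_x\in H$ by Lemma~\ref{basic}(ii). Since $H$ and the $P_x$ generate $\A$, the operator $\theta-1$ is locally nilpotent. So $\partial=\log\theta$ is a locally nilpotent derivation. It vanishes on $H$ and has the same image as $\theta-1$.

During the translation, each upward point crosses the geodesic of class $(0,1)$ once. By (\ref{cross}),
\[
\partial P_{(0,k)}=\pm\{k\}\,(Y_1^k+\dots+Y_n^k),\qquad Y_i=t_i^{(0,1)}.
\]
By Newton's identities, the unit $Y_1\cdots Y_n$ lies in the ideal of $\Q[Y_1,\dots,Y_n]$ generated by the power sums. So there are $w_k\in H$ such that $S=\sum_{k=1}^n w_kP_{(0,k)}$ satisfies $\partial S=1$. Then every $\alpha\in\A$ is in the image of $\partial$:
\[
\alpha=\partial\Big(\sum_{i\ge0}\frac{(-1)^i}{(i+1)!}\,S^{i+1}\,\partial^i\alpha\Big).\qedhere
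\]
\end{proof}

\begin{prop}\label{horiz}
If $\phi$ fixes $(1,0)$, then $R\otimes U_\phi\to\Sk(M_\phi)$ is surjective.
\end{prop}

\begin{proof}
Here $\phi(t)=t$. So $\theta(\alpha)=t\cdot\alpha t^{-1}\sim\alpha t^{-1}\cdot t=\alpha$ for all $\alpha\in\A$. By Lemma~\ref{unip}, $\A_\phi=0$ whenever $n>0$. The case $n=0<n'$ is covered by Lemma~\ref{basic}(iv). By (\ref{gr}) we have $F_r=F_0$ for all $r$.
\end{proof}

\begin{prop}\label{spannil}
In case {\rm(ii)} of Theorem~\ref{main}, the elements $(\ref{nil})$ span $\Sk(M_\phi)$.
\end{prop}

\begin{proof}
It suffices to show that they span $U_\phi$, and we may adjoin the roots of unity. In $U_\phi$ we have $P_xu\sim uP_{\phi x}$, and in particular $[P_{(l,0)},u]\sim0$. So the associated graded space of $U_\phi$ is a quotient of the coinvariants of the symmetric algebra on $\Lie/(1-\phi)\Lie$ under the derivations ${\rm ad}\,P_{(l,0)}$.

The space $\Lie/(1-\phi)\Lie$ has a basis consisting of the $P_{(l,0)}$ and the elements
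\[
V_{m,\omega}=\sum_{s\bmod em}\omega^{-s}P_{(s,m)},\qquad m\ne0,\quad\omega^{em}=1 .
\]
These are eigenvectors, and ${\rm ad}\,P_{(l,0)}$ multiplies $V_{m,\omega}$ by $(q^m\omega)^l-(q^{-m}\omega)^l$. Distinct characters of $\Z$ are linearly independent. So a monomial has eigenvalue zero for all $l$ if and only if it contains $V_{m,\omega}$ and $V_{-m,\omega}$ equally often, for all $m$ and $\omega$. These monomials form a basis of the coinvariants.

Fix $m>0$. We have $P_{(0,-m)}=\frac1{em}\sum_\omega V_{-m,\omega}$. If $f$ is a monomial of degree $r$ in the $V_{m,\omega}$, then $fP_{(0,-m)}^r$ projects to a nonzero multiple of the corresponding basis monomial. The $P_{(s,m)}$ with $0\le s<em$ span the same space as the $V_{m,\omega}$. Hence the elements (\ref{nil}) span the coinvariants.
\end{proof}

\subsection{Managing the downward strands}

\begin{prop}\label{spansol}
In case {\rm(i)} of Theorem~\ref{main}, the elements $(\ref{sol})$ span $\Sk(M_\phi)$.
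\end{prop}

\begin{proof}
By (\ref{gr}) and Lemma~\ref{basic}(iv) it suffices to consider $\A=\A_{n,n}$. Let $\epsilon\in H^-$ be the antisymmetrizer of the downward strands.

We first treat $H_\phi$. By (\ref{full}), $H$ is spanned by products $h^+h_1\epsilon h_2$ with $h^+\in H^+$ and $h_1,h_2\in H^-$. In $H_\phi$ we have
\[
h^+h_1\epsilon h_2\sim h^+\,\epsilon h_2\phi(h_1)\epsilon .
\]
By Lemmas~\ref{sph} and~\ref{basic}(iii), the right hand side lies in $H^+\epsilon$. So $h\mapsto h\epsilon$ maps $R\otimes(\HH_n)_\phi$ onto $H_\phi$. Apply Lemma~\ref{closed}, with $j=0$, to $(\HH_n)_\phi$. It shows that $H_\phi$ is spanned by the elements $\beta\epsilon$, where $\beta$ runs over the chosen closed $n$-braids, cut open along the fibre.

Now consider $hP_{x_1}\cdots P_{x_r}\in\A_\phi$. We use induction on $\ell=\sum|x_i|$, which ranges over a discrete set. By Lemmas~\ref{basic}(ii) and~\ref{length}(ii), the factors $P_{x_i}$ commute modulo $G_\ell$ with each other and with $H$. So, modulo $G_\ell$, we may replace $h$ by a combination of the elements $\beta\epsilon$, and we may reorder the $x_i$. We may also replace $x_i$ by $\phi^{\pm1}x_i$ whenever this does not increase its length. The function $k\mapsto|\phi^kx|^2$ is convex, so such steps lead from any $x$ to the chosen vector in its orbit.

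Finally, the closure of $\beta\epsilon P_{x_1}\cdots P_{x_r}$ is the element (\ref{sol}), up to a framing factor and the relative position of its parts. A change of position only adds terms that are lower in one of the two filtrations.
\end{proof}

\section{From $\Sk(M_\phi)$ to the $GL_N$ skein modules}

Put $a=q^N$, and impose in every ball all the linear relations satisfied by the Reshetikhin--Turaev invariants of tangles \cite{RT}, for the vector representation of $U_q(\mathfrak{gl}_N)$. We obtain the $GL_N$ skein module $\Sk^N(M)$ over $\K$, and quotients $U^N$ of $U$ and $\A^N$ of $\A$. We use three standard facts.

\smallbreak
(G1) A knot decorated by $E_N$ is coloured by the determinant. It can be pushed through a strand at the cost of a factor $q^{\pm2}$.

\smallbreak
(G2) The module $\Sk^N$ of the solid torus is the ring of symmetric Laurent polynomials in $N$ variables, and reversing the orientation inverts the variables. In particular, with a bar denoting reversal, $E_N\bar E_N=1$ and $\bar E_n=E_{N-n}\bar E_N$.

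\smallbreak
(G3) The homomorphism $\rho_N$ factors through $U^N$; see \cite{GJV}. Indeed, $U^N$ acts on the ring in (G2). The element $P_{(0,m)}$ multiplies by a power sum, and $P_{(l,0)}$ multiplies the character of highest weight $\lambda$ by $\sum_iq^{l(2\lambda_i+N+1-2i)}$. These elements generate $U$. After multiplication by the Weyl denominator, this becomes the natural action of $A_N$ on antisymmetric functions. That action is faithful, because $A_N$ is simple.

\smallbreak
The next statement follows from the Morita equivalence of \cite{GJV}. Lemma~\ref{unip} gives a short proof.

\begin{prop}\label{morita}
For every $\phi$, the map $(U^N)_\phi\to\Sk^N(M_\phi)$ is an isomorphism. In particular, for every $\phi$-trace $\tau$ on $A_N$, the functional $\tau\circ\rho_N$ extends to $\Sk^N(M_\phi)$.
\end{prop}

\begin{proof}
Let $n>0$, and let $d\in\A^N$ be the geodesic of class $(0,1)$ decorated by $E_N$. It is invertible by (G2), and $\theta(d)=q^{\pm2n}d$ by (G1). Since $\theta-1$ is locally nilpotent, $d=0$, and so $\A^N=0$. Together with Lemma~\ref{basic}(iv), this shows that the identity tangle of any nonempty configuration $X$ is a combination of tangles that factor through smaller configurations. By induction we can write $1_X=\sum_if_ig_i$, where $g_i$ goes from $X$ to the empty configuration and $f_i$ goes back.

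Cut a link along the fibre into a tangle $\alpha$ from $\phi X$ to $X$. Send it to $\sum_ig_i\,\alpha\,\phi(f_i)\in(U^N)_\phi$. Suppose that $\alpha=\gamma\beta$, with middle configuration $X'$, and that $1_{X'}=\sum_jf'_jg'_j$. Then
\[
\sum_ig_i\gamma\beta\,\phi(f_i)=\sum_{i,j}(g_i\gamma f'_j)\big(g'_j\beta\phi(f_i)\big)\sim\sum_jg'_j\,\beta\phi(\gamma)\,\phi(f'_j).
\]
So the image is independent of the choices, and it does not change when part of the link is pushed across the fibre. This defines the inverse map.
\end{proof}

\section{The bases of $\Sk(M_\phi)$}

\subsection{Linear independence for Anosov monodromy}

Let $|{\rm tr}\,\phi|>2$. Write $[v,k]$ for the conjugacy class of degree $k>0$ given by $v\in\Z^2/(1-\phi^k)\Z^2$. Let $\mathcal P=\bigoplus_N\mathcal P_N$ be the polynomial ring over $\Q$ in these classes, graded by degree. Thus $\dim\mathcal P_N=D_N$, and a closed $N$-braid $\beta$ determines a monomial $\bar\beta\in\mathcal P_N$.

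For a closed $N$-braid $\beta$ that misses $o$, put $[\beta]=\beta\cup E_N(\bar o)\in\Sk^N(M_\phi)$. By (G1), Lemma~\ref{closed} applies. Let $\mathcal L_N$ be the $\OO$-span of the $[\beta]$.

Carry $P_x$, with $x=kx_0$, once around a fibre in the presence of $N$ upward strands and $E_N(\bar o)$, starting next to $o$. By (G1) and (\ref{cross}) we get $(1-q^{-2k})P_x=\{k\}p_x$, that is,
\begin{equation}\label{trade}
P_x=q^kp_x .
\end{equation}
By the same formulas, in any other position $P_x$ differs from $p_x$ by $q-1$ times an $\OO$-combination of braids.

\begin{lemma}\label{lattice}
The map $[\beta]\mapsto\bar\beta$ defines an isomorphism $\mathcal L_N/(q-1)\mathcal L_N\cong\mathcal P_N$.
\end{lemma}

\begin{proof}
By Proposition~\ref{morita}, $\Sk^N(M_\phi)$ is spanned by products of the $P_x$. By (G2) we may add $E_N(\bar o)$ and a parallel copy of $E_N(o)$ to such a product. Then (\ref{trade}) turns it into a combination of the $[\beta]$. So $\mathcal L_N$ spans $\Sk^N(M_\phi)$, whose dimension is at least $D_N$ by Proposition~\ref{morita} and Lemma~\ref{dim}. By Lemma~\ref{closed}, $\mathcal L_N$ is spanned by $D_N$ representatives of the homotopy classes. Hence it is free on them, and the rest of Lemma~\ref{closed} gives the claim.
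\end{proof}

Inserting $p_x$ into a closed braid acts on $\mathcal P$ as the derivation
\[
\partial_x[v,k]=\sum_{i=0}^{k-1}[v+\phi^ix,k].
\]
The derivation $\partial_0$ acts on $\mathcal P_N$ as multiplication by $N$. In the completion of $\mathcal P$ put
\[
\mathcal E=\exp\Big(\sum_{k\ge1}\frac{(-1)^{k-1}}k[0,k]\Big),\qquad\lambda_x=\sum_{k\ge1}(-1)^{k-1}[x,k].
\]
Then $\partial_x\mathcal E=\lambda_x\mathcal E$. The part of $\mathcal E$ of degree $j$ is the reduction of $E_j(o)$ at $q=1$.

\begin{lemma}\label{sep}
If $x,y\in\Z^2$ lie in different $\phi$-orbits, then $[x,k]\ne[y,k]$ for all large $k$.
\end{lemma}

\begin{proof}
Let $\Lambda>1$ be the spectral radius of $\phi$. The integral quadratic form $Q(w)=\det(w,\phi w)$ is $\phi$-invariant, and it does not vanish on $\Z^2\setminus\{0\}$. Since $Q((1-\phi^k)w)=\det(1-\phi^k)Q(w)$, we have $|Q|\ge\Lambda^k-2$ on the nonzero vectors of $(1-\phi^k)\Z^2$. If $[x,k]=[y,k]$, then $x-\phi^iy$ is such a vector for some $i$ with $|i|\le k/2$. But $Q(x-\phi^iy)=O(\Lambda^{|i|})$. This is impossible for large $k$.
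\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Proposition~\ref{spansol} it remains to prove independence. Let $b$ be the element (\ref{sol}), and let $N\ge n$. By (G2) and (\ref{trade}), the image of $b$ lies in $\mathcal L_N$. Its reduction in $\mathcal P_N$ is the part of degree $N$ of
\[
\partial_{x_1}\cdots\partial_{x_r}(\bar\beta\,\mathcal E).
\]

Suppose that $\sum_bc_b\,b=0$ is a nontrivial relation. We may assume that $c_b\in\Q[a^{\pm1},q^{\pm1}]$. The substitution $a=q^N$ embeds this ring in $\Q[N][[q-1]]$. Divide the $c_b$ by the highest power of $q-1$ that divides all of them, and let $\bar c_b(N)$ be the constant terms. These polynomials are not all zero. By Lemma~\ref{lattice}, the series
\[
\sum_b\bar c_b(\partial_0)\,\partial_{x_1}\cdots\partial_{x_r}(\bar\beta\,\mathcal E)
\]
vanishes in all large degrees. After multiplying the $\bar c_b$ by a common nonzero polynomial, it vanishes in all degrees. Dividing by $\mathcal E$, we get
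\[
\sum_b\bar c_b(\partial_0+\lambda_0)\,(\partial_{x_1}+\lambda_{x_1})\cdots(\partial_{x_r}+\lambda_{x_r})\,\bar\beta=0 .
\]

Grade this identity by the number of factors $[v,k]$. The $\partial_x$ preserve this grading, and the $\lambda_x$ raise it by one. So the top part of the identity is a nontrivial linear relation among distinct monomials $\lambda_0^j\,\lambda_{x_1}\cdots\lambda_{x_r}\,\bar\beta$. By Lemma~\ref{sep}, the finitely many $\lambda_x$ that occur, together with the finitely many variables that occur in the $\bar\beta$, are linearly independent linear forms. They are therefore algebraically independent, which is a contradiction.
\end{proof}

\begin{example}
Let $\phi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, so that $M_\phi$ is the $0$-surgery on the figure-eight knot. There are $1$, $3$ and $6$ conjugacy classes of degrees $1$, $2$ and $3$. So for each monomial in the fibre curves, the basis (\ref{sol}) has $1$, $1$, $4$ and $10$ elements with $n=0,1,2,3$.
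\end{example}

\subsection{Linear independence for unipotent monodromy}

Let $\phi(l,m)=(l+em,m)$ with $e\ge0$. We adjoin to $\K$ the roots of unity and the roots of $q$.

We first define a family of traces, indexed by what we call \emph{blocks}. If $e=0$, a block is an integer $k\ge1$, and we put $\tau(W_x)=\delta_{x,0}$. If $e>0$, a block is a pair $(k,\omega)$ with $k\ge1$ and $\omega^{ek}=1$, and we put
\[
\tau(W_{(s,m)})=\delta_{m,0}\ \omega^s\,q^{-s^2/ek}.
\]
Substitution shows that $\tau$ is a $\phi$-invariant $\phi^k$-trace on $A$. Its composite with (\ref{cyc}) is a functional $\tau_B$ on $A^{\otimes k}$, where $B$ denotes the block. It satisfies $\tau_B(1)=1$ and $\tau_B(\alpha\beta)=\tau_B(\beta\,\phi(\alpha'))$, where $\alpha'$ is a cyclic permutation of the tensor $\alpha$.

Choose multiplicities $\mathbf n=(n_B)$ for finitely many blocks, and put $N=\sum n_Bk_B$. The tensor product of $n_B$ copies of each $\tau_B$ restricts to a $\phi$-trace on $A_N$. By Proposition~\ref{morita} it gives a functional $\Theta_{\mathbf n}$ on $\Sk^N(M_\phi)$.

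To evaluate $\Theta_{\mathbf n}$ on $P_{x_1}\cdots P_{x_r}$, one distributes the factors among the copies of the blocks. So the value is a polynomial in $\mathbf n$, and it is a sum over the set partitions of the factors. A set partition contributes
\begin{equation}\label{wick}
\prod_S\Big(\sum_Bn_B\,\tau_B(P_S)\Big)+\text{terms of lower degree in }\mathbf n .
\end{equation}
Here $S$ runs over the parts, $P_S$ is the ordered product of the factors in $S$, and we have suppressed $\rho_k$ from the notation. The contribution is zero if, for some $S$, all the $\tau_B(P_S)$ vanish.

The functions $\mathbf n\mapsto q^{jN}$, $j\in\Z$, are linearly independent over the polynomials in $\mathbf n$. So, to prove that certain elements of $U$ are independent in $\Sk(M_\phi)$ over $R$, it suffices to show that their polynomials are linearly independent.

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
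Here $\tau_k(P_{(l_1,0)}\cdots P_{(l_j,0)})$ equals $k^j$ if $\sum l_i=0$, and is zero otherwise. Consider the element (\ref{flat}). In a contributing set partition, every part contains one of the factors $P_{(1-\lambda_i,0)}$. The number of parts is greatest when each part contains exactly one of them, together with $\lambda_i-1$ factors $P_{(1,0)}$. So the leading term of the polynomial is a positive multiple of $\prod_i\mu_{\lambda_i}$, where $\mu_j=\sum_kn_kk^j$. The linear forms $\mu_j$ are independent. Hence the elements (\ref{flat}) are independent.

Since $\rho_N(\Lie)$ generates $A_N$, we have $[A_N,A_N]=[\rho_N(\Lie),A_N]$. By (\ref{bij}) and Lemma~\ref{dim}, the space $U_{\le N}/[\Lie,U_{\le N}]$ has dimension ${\rm par}(N)$. This is also the number of partitions of size at most $N$ with no part equal to $1$. The corresponding elements (\ref{flat}) lie in $U_{\le N}$ and are independent, so they span this quotient. By Proposition~\ref{horiz}, the elements (\ref{flat}) span $\Sk(T^3)$.
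\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Proposition~\ref{spannil} it remains to prove independence. The value $\tau_B(P_S)$ vanishes unless the second coordinates in $S$ add up to zero. So for the element (\ref{nil}), the contributing set partitions with the most parts consist of singletons $P_{(l,0)}$ and pairs $P_{(s,m)}P_{(0,-m)}$. Put
\[
f_l(B)=\tau_B(P_{(l,0)}),\qquad g_{m,s}(B)=\tau_B(P_{(s,m)}P_{(0,-m)}),
\]
and regard these functions as linear forms in $\mathbf n$. By (\ref{wick}), the leading term of the polynomial is a positive multiple of $\prod f_{l_i}\prod g_{m_i,s_i}$. It therefore suffices to show that the functions $f_l$ ($l\ne0$) and $g_{m,s}$ ($m>0$, $0\le s<em$) are linearly independent.

From (\ref{cyc}) we get $\tau_B(P_xP_y)=k\sum_{j=0}^{k-1}\tau(W_xW_{\phi^jy})$. With $s_j=s-jem$, this gives
\[
f_l(k,\omega)=k\,\omega^l\,q^{-l^2/ek},\qquad g_{m,s}(k,\omega)=k\sum_{j=0}^{k-1}\omega^{s_j}\,q^{\,ekm^2/4-(s_j+ekm/2)^2/ek}.
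\]

Suppose that a nontrivial linear combination vanishes. For each $k$, the terms whose exponent of $\omega$ lies in a given residue class modulo $ek$ must then cancel. Assume that some $g_{m,s}$ occurs, and take $m$ maximal. Let $k$ be large and even, and consider the residue class of $s-ekm/2$.

The term $j=k/2$ of $g_{m,s}$ has degree $ekm^2/4+O(1)$ in $q$. Any other term of a function $g_{m,s'}$ in this class has $s'_j+ekm/2=s+iek$ for some $i$. Here $i\neq0$, because $0\le s,s'<em$. So its degree is at most $ekm^2/4-ek+O(1)$. The terms of $g_{m',s'}$ with $m'<m$, and those of the $f_l$, have degree at most $ek(m-1)^2/4$. The coefficients of the combination do not depend on $k$. Hence the first term cannot cancel, and no $g_{m,s}$ occurs.

For large $k$ the remaining exponents $l$ are distinct modulo $ek$, so no $f_l$ occurs either. This completes the proof of Theorem~\ref{main}.
\end{proof}

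\begin{cor}
The group $SL_3(\Z)$ acts trivially on $\Sk(T^3)$.
\end{cor}

\begin{proof}
The elementary matrix $(l,m,h)\mapsto(l+m,m,h)$ fixes all the basis elements (\ref{flat}). Its normal closure is $SL_3(\Z)$.
\end{proof}

\section{Conclusions}

We have found bases of $\Sk(M_\phi)$ for all monodromies with $|{\rm tr}\,\phi|>2$ or ${\rm tr}\,\phi=2$. Expansion in these bases gives Homflypt-type invariants, with coefficients in $R$, of all framed links in these manifolds. In each case the relations imposed by tori change the formula of Theorem~\ref{old} in an explicit way.

Two questions about torus bundles are not settled here. We have not treated the monodromies of trace $-2$, $-1$, $0$ and $1$, although (\ref{gr}) and Proposition~\ref{morita} apply to them. Also, we work over $\Q(q)[a^{\pm1}]$, so we say nothing about the torsion that is present over $\Z[a^{\pm1},z^{\pm1}]$.

\end{document}
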